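\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\ddiv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of the relative MMP for threefolds]{A short proof of the relative Minimal Model Program for threefolds in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

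\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hacon and Witaszek that the dlt MMP can be run over a $\mbQ$-factorial threefold in every characteristic $p>0$. Each flip is locally the normalised graph of one rational function, which we obtain by iterating an explicit formula involving the Cartier operator.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Minimal Model Program} (MMP) simplifies a variety by a sequence of divisorial contractions and flips. When it is run on a resolution of a singular variety, it also becomes a basic means of understanding the singularities.

For threefolds over a perfect field of characteristic $p$, the program was established for $p>5$ in \cite{HX15,CTX15,Bir16,BW17,GNT19} and for $p=5$ in \cite{HW22b}. Hacon and Witaszek discovered that the part needed for the study of singularities works with no restriction on $p$. The purpose of this note is to give a short proof of their theorem.

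\begin{theorem}[{\cite[Theorem 1.1]{HW22a}}] \label{thm:main}
Let $\pi\colon Y\to X$ be a projective birational morphism of normal $\mbQ$-factorial threefolds over a perfect field of characteristic $p>0$. Let $\Delta$ be a boundary such that $(Y,\Delta)$ is dlt and $\Exc(\pi)\subseteq\lfloor\Delta\rfloor$. Then every $(K_Y+\Delta)$-negative extremal ray over $X$ can be contracted, and if the contraction is small, then its flip exists. Moreover, the $(K_Y+\Delta)$-MMP over $X$ can be run with any choice of rays, and it ends with a minimal model.
\end{theorem}

The difficulty lies in the flips. As observed in \cite{HW22a}, they are all of the following special kind.

\begin{theorem} \label{thm:flips}
Let $(Y,\Delta)$ be a $\mbQ$-factorial dlt threefold pair over a perfect field of characteristic $p>0$, and let $f\colon Y\to Z$ be a $(K_Y+\Delta)$-flipping contraction with $\rho(Y/Z)=1$. Suppose that $\lfloor\Delta\rfloor$ has irreducible components $S$ and $T$ such that $-S$ and $T$ are $f$-ample. Then the flip of $f$ exists. Locally over $Z$, it is the normalisation of the graph of a rational function $Z\dashrightarrow\mbP^1$.
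\end{theorem}

The existence of these flips is \cite[Proposition 3.4]{HW22a}. The proof there shows that a perturbation of the pair is relatively purely F-regular, and then appeals to the construction of pl-flips by means of b-divisors in \cite{HX15}. The shortest earlier route known to us is that of \cite{HW23}, which works in higher dimensions and has been carried over to mixed characteristic (see \cite{TY23,BMP23}, and also \cite{Kol21}). It applies inversion of F-adjunction twice, and then uses the extension theorem for Frobenius-stable sections to lift all sufficiently divisible pluri-log-canonical sections from $S$ (\cite[Proposition 3.1]{HW23}). Finite generation of the log canonical ring of $Y$ is then deduced from that of $S$.

Our proof needs no F-regularity, no stable sections and no finite generation, because we lift only one function. Take a function on $f(S)$ which cuts out a multiple $m\Gamma$ of a curve $\Gamma\subseteq S\cap T$. If, up to a unit, it extends to a function on $Y$ with divisor $mT+G$, where $G\geq0$, then $G$ and $S$ meet only along the flipping curves, and the pencil spanned by their multiples gives the flip. To find such an extension we start with an arbitrary one, $u$, and repeat the substitution
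\[
u\ \longmapsto\ \frac{C^e(u^{p^e-1}\,t^m\,h\,\omega)}{\omega}.
\]
Here $C$ is the Cartier operator, $\omega$ is a logarithmic $3$-form, $t$ is an equation of $T$ at the generic point of $\Gamma$, and $h$ is a fixed section of $(1-p^e)(K_Y+\Delta)$. Each substitution raises the order of $u$ along $T$, until this order reaches $m$. That the leading term of $u$ does not change is seen by expanding in monomials (Lemma \ref{lem:lift}).

The idea of gaining one multiple of the ample boundary divisor at a time comes from \cite[Proposition 3.1]{HW23}. Obtaining a flip from a pencil is a classical device (cf.\ \cite{Sho92} and \cite[Chapter 20]{Kol92}), and Frobenius splittings compatible with a valuation appear in \cite{Dat17}. What is new here is Lemma \ref{lem:lift} and the reduction of Theorem \ref{thm:flips} to it.

The other steps follow known arguments, which we include. For contractions, we combine Keel's Frobenius argument \cite{Kee99} with an observation of Koll\'ar (\cite[Lemma 2.1]{HW23}), which replaces the Witt vector cohomology used in \cite{HW22a}. For termination, the one-dimensional step of Shokurov's special termination (see \cite{Fuj07}) is enough. No result of \cite{HW22a}, \cite{HW23} or \cite{HX15} is assumed.

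Section \ref{sec:prelim} states the classical results that we use and derives a base point free theorem from them. Theorems \ref{thm:main} and \ref{thm:flips} are proved in Section \ref{sec:proof}.

\section{Preliminaries} \label{sec:prelim}

We work over a perfect field $k$ of characteristic $p>0$, and $q=p^e$ always denotes a power of $p$. Varieties are integral and separated, but need not be quasi-projective. Boundaries are $\mbQ$-divisors, as in \cite{HW22a}, and our terminology follows \cite{KM98}. We write $\tilde V$ for the normalisation of $V$ and $\mcO(V)$ for $H^0(V,\mcO_V)$.

We freely use Kleiman's criterion (\cite[Theorem 1.44]{KM98}) and the \emph{negativity lemma} (\cite[Lemma 3.39]{KM98}, \cite[2.3]{Bir16}). The latter concerns a projective birational morphism of normal varieties and an exceptional $\mbQ$-Cartier divisor $F$ such that $-F$ is relatively nef. It says that $F\geq0$ and that every fibre meeting $\Supp F$ is contained in $\Supp F$.

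\subsection{The Cartier operator}
Let $Y$ be a normal threefold with function field $K$. Since $k$ is perfect, $[K:K^q]=q^3$. The Cartier operator is an additive map $C\colon\Omega^3_{K/k}\to\Omega^3_{K/k}$ with the following properties (\cite[Theorem 7.2]{Kat70}, \cite[Section 1.3]{BK05}):
\begin{itemize}
\item $C(g^p\eta)=g\,C(\eta)$ for $g\in K$;
\item $C$ kills exact forms and fixes the forms $\frac{dg_1}{g_1}\wedge\frac{dg_2}{g_2}\wedge\frac{dg_3}{g_3}$;
\item if $\eta$ is regular on a smooth open subset of $Y$, then so is $C(\eta)$.
\end{itemize}
As $Y$ is smooth in codimension one, the first and third properties show that, for every integral Weil divisor $D$ and every $\eta$ with $C^e(\eta)\neq0$,
\begin{equation} \label{eq:cartier}
\ddiv\eta\geq qD\quad\Longrightarrow\quad\ddiv C^e(\eta)\geq D.
\end{equation}

\subsection{Surfaces and adjunction}
We need the cone and base point free theorems in dimension two.

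\begin{theorem}[{\cite[Theorems 2.14 and 4.2, Corollary 4.11]{Tan18}, \cite[Section 3]{Tan15}}] \label{thm:surfaces}
Let $V$ be a normal surface which is projective over an affine variety $U$, and let $B\geq0$ be a $\mbQ$-divisor such that $K_V+B$ is $\mbQ$-Cartier.
\begin{enumerate}
\item If $A$ is an ample $\mbQ$-divisor, then $\NE(V/U)$ is the sum of the cone $\NE(V/U)_{K_V+B+A\geq0}$ and finitely many rays spanned by curves.
\item If $(V,B)$ is klt, then $V$ is $\mbQ$-factorial, and every $\mbQ$-divisor $L$ which is nef over $U$ and for which $L-(K_V+B)$ is ample is semiample.
\end{enumerate}
\end{theorem}

Let $(Y,\Delta)$ be a $\mbQ$-factorial dlt threefold pair. It stays dlt when we decrease the coefficients of $\Delta$. Let $S$ be a component of $\lfloor\Delta\rfloor$. The following facts are standard and hold in every characteristic; see \cite[Theorem 2.31, Sections 3.3 and 4.1]{Kol13} and \cite[Section 4]{Bir16}.

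\begin{enumerate}
\item[(A1)] The surface $S$ is regular in codimension one. If $T$ is another component of $\lfloor\Delta\rfloor$, then every irreducible component $\Gamma$ of $S\cap T$ is a curve. At its generic point, $Y$ is smooth and $\Delta=S+T$ has simple normal crossings. We call such a $\Gamma$ a \emph{double curve}. The double curves are exactly the one-dimensional log canonical centres.

\item[(A2)] Adjunction defines the different $\Delta_{\tilde S}$ on $\tilde S$ and, applied again, the different $\Delta_{\tilde\Gamma}$ on $\tilde\Gamma$. Both are boundaries. Explicitly, if $K_Y=\ddiv\omega$ for a rational $3$-form $\omega$ such that $\Gamma\not\subseteq\Supp(K_Y+\Delta)$, then we have an equality of $\mbQ$-divisors
\begin{equation} \label{eq:different}
(K_Y+\Delta)|_{\tilde\Gamma}=\ddiv(\Res_\Gamma\Res_S\omega)+\Delta_{\tilde\Gamma}.
\end{equation}
If $\lfloor\Delta\rfloor=S$, then $(\tilde S,\Delta_{\tilde S})$ is klt. If $\lfloor\Delta\rfloor=S+T$, then $(\tilde S,\Delta_{\tilde S})$ is plt and $\lfloor\Delta_{\tilde\Gamma}\rfloor=0$.

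\item[(A3)] If a boundary has coefficients $d_i$, then each coefficient of its different is $1$ or has the form $(l-1+\sum n_id_i)/l$, with integers $l\geq1$ and $n_i\geq0$. This applies to both adjunctions in (A2). Hence the coefficients of $\Delta_{\tilde\Gamma}$ lie in a subset of $[0,1]$ which satisfies the descending chain condition (DCC) and depends only on the set of coefficients of $\Delta$.
\end{enumerate}

\subsection{Divisorial centres and semiampleness}
We keep $(Y,\Delta)$ and $S$ as above. The proof of the next lemma is Koll\'ar's.

\begin{lemma}[{cf.\ \cite[Lemma 2.1]{HW23}}] \label{lem:homeo}
The normalisation $\nu\colon\tilde S\to S$ is a universal homeomorphism. For $q\gg0$, the $q$-th power of every local section of $\nu_*\mcO_{\tilde S}$ lies in $\mcO_S$.
\end{lemma}
\begin{proof}
A power of Frobenius factors through any finite universal homeomorphism (\cite[Proposition 6.6]{Kol97}), so it suffices to show that $\nu$ is bijective on $\bar k$-points. Extend scalars to $\bar k$. Then $Y$ remains normal, $\nu$ remains the normalisation, and $S$ is still regular in codimension one and the support of an effective Cartier divisor.

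Grothendieck's connectedness theorem says that if $A$ is a complete normal local domain of dimension at least three and $a\in A$ is a non-unit, then the punctured spectrum of $A/(a)$ is connected (\cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA2}). Thus the punctured spectrum of $\widehat{\mcO}_{S,y}$ is connected for every closed point $y\in S$. Since $\nu$ is an isomorphism away from finitely many points, this scheme is the disjoint union of the punctured spectra of the rings $\widehat{\mcO}_{\tilde S,y'}$ with $\nu(y')=y$. So there is exactly one such $y'$.
\end{proof}

\begin{proposition}[{cf.\ \cite{Kee99}}] \label{prop:bpf}
Suppose that $Y$ is projective over a variety $U$. Let $L$ be a $\mbQ$-divisor, nef over $U$, such that $nL-S$ and $nL-(K_Y+\Delta)$ are ample over $U$ for $n\gg0$. Then $L$ is semiample over $U$.

In particular, let $f\colon Y\to Z$ be a projective birational morphism onto a normal variety such that $-S$ and $-(K_Y+\Delta)$ are $f$-ample. Then every $f$-numerically trivial $\mbQ$-divisor is $\mbQ$-linearly equivalent to the pull-back of a $\mbQ$-Cartier divisor on $Z$.
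\end{proposition}
\begin{proof}
We may assume that $U$ is affine and, slightly decreasing the other coefficients, that $\lfloor\Delta\rfloor=S$. Let $D$ be a positive Cartier multiple of $S$. Replacing $L$ by a multiple, we may assume that $L$ is Cartier and $L-D$ is ample. By (A2) and Theorem \ref{thm:surfaces}(2), $L|_{\tilde S}$ is semiample. By Lemma \ref{lem:homeo}, so is $L|_S$.

Given a section of a line bundle $\mathcal L$ modulo an ideal $\mcI$, the $q$-th powers of its local lifts glue to a section of $\mathcal L^q$ modulo $\mcI^q$. Taking $\mcI=\mcO_Y(-S)$, we see that $L|_D$ is semiample, and we may assume that it is globally generated. Taking $\mcI=\mcO_Y(-D)$, we then see that $qL|_{qD}$ is globally generated for all $q$. For $q\gg0$, Serre vanishing gives $H^1(Y,\mcO_Y(qL-qD))=0$, so $|qL|$ has no base points on $S$. It has none outside $S$ either, because $q(L-D)$ is globally generated.

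For the last assertion, take $U=Z$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}} \label{sec:proof}

Let $\pi\colon Y\to X$ and $\Delta$ be as in Theorem \ref{thm:main}, and let $E_i$ be the $\pi$-exceptional prime divisors. Since $X$ is $\mbQ$-factorial, every $\pi$-nef $\mbQ$-divisor $L$ can be written as
\begin{equation} \label{eq:exceptional}
L=\pi^*\pi_*L-\sum b_iE_i,
\end{equation}
where $b_i\geq0$ by the negativity lemma. Taking $L$ to be $\pi$-ample, we see that every non-zero class in $\NE(Y/X)$ is negative on some $E_i$. In particular, $\Exc(\pi)=\bigcup E_i$.

We first deal with extremal rays. Part (2) below is the observation of \cite[Lemma 3.1]{HW22a}, with essentially the same proof.

\begin{lemma} \label{lem:rays}
Let $R$ be a $(K_Y+\Delta)$-negative extremal ray of $\NE(Y/X)$, and let $S$ be one of the $E_i$ with $S\cdot R<0$.
\begin{enumerate}
\item The ray $R$ has a contraction $f\colon Y\to Z$, where $Z$ is normal and projective over $X$, and $\rho(Y/Z)=1$.
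\item If $f$ is small, then $E_j\cdot R>0$ for some $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a $\pi$-ample $\mbQ$-divisor $A$ with $(K_Y+\Delta+A)\cdot R<0$. Apply Theorem \ref{thm:surfaces}(1) to the pairs $(\tilde E_i,\Delta_{\tilde E_i})$ over the members of a finite affine cover of $X$. We obtain finitely many curves $\ell_j$ such that
\[
\NE(Y/X)=\NE(Y/X)_{K_Y+\Delta+A\geq0}+\sum\mbR_{\geq0}[\ell_j].
\]
Indeed, the right hand side contains the class of every $\pi$-contracted curve, and it is closed because $\NE(Y/X)$ contains no line. So $R$ is spanned by some $\ell_j$, and $\NE(Y/X)=R+N$ for a closed convex cone $N$ with $N\cap R=0$. Hence there is a Cartier divisor $L$ which is zero on $R$ and positive on $N\setminus\{0\}$. By Kleiman's criterion, $nL-S$ and $nL-(K_Y+\Delta)$ are $\pi$-ample for $n\gg0$. By Proposition \ref{prop:bpf}, $L$ is semiample over $X$, and it defines the required contraction.

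(2) Suppose that $E_i\cdot R\leq0$ for all $i$, and write $L$ as in (\ref{eq:exceptional}). Since $L\cdot R=0$ and $S\cdot R<0$, the coefficient of $S$ in $\sum b_iE_i$ is zero. Pick a closed point of $S$ outside $\Exc(f)$ and the other $E_i$, and a $\pi$-contracted curve $\ell$ through it. Then $L\cdot\ell=-\sum b_iE_i\cdot\ell\leq0$. Thus $f$ contracts $\ell$, contrary to the choice of the point.
\end{proof}

\subsection{Flips}
The next lemma is the heart of the proof.

\begin{lemma} \label{lem:lift}
Let $(Y,\Delta)$ be a $\mbQ$-factorial dlt threefold pair with $\lfloor\Delta\rfloor=S+T$, where $S$ and $T$ are prime. Let $f\colon Y\to Z$ be a projective birational morphism onto a normal affine variety such that $-(K_Y+\Delta)$ is ample. Let $\Gamma\not\subseteq\Exc(f)$ be a double curve and let $x\in\tilde\Gamma$ be a closed point.

Suppose that $u_0\in\mcO(Y\setminus T)$ restricts to a non-zero rational function $\sigma$ on $S$ which has order $m>0$ along $\Gamma$. Then there exists $u\in\mcO(Y)$ such that
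\begin{enumerate}
\item $\ddiv u\geq mT$, and
\item $(u|_S)/\sigma$ is invertible at the generic point of $\Gamma$, and its restriction to $\tilde\Gamma$ is invertible at $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1: a valuation.}
Let $K$ be the function field of $Y$. The local ring $\mcO_{Y,\Gamma}$ is a localisation of $\mcO(Z)=\mcO(Y)$. So by (A1) we can choose $s,t\in\mcO(Y)$ which are equations of $S$ and $T$ in $\mcO_{Y,\Gamma}$. Choose $z\in\mcO_{Y,\Gamma}$ restricting to a uniformiser of $\tilde\Gamma$ at $x$. For $g\in K^\times$ put $v(g)=(a,b,c)$, where
\[
a=\ord_S g,\qquad b=\ord_\Gamma\big((gs^{-a})|_S\big),\qquad c=\ord_x\big(((gs^{-a}t^{-b})|_S)|_{\tilde\Gamma}\big).
\]
This is a valuation with values in the lexicographically ordered group $\mbZ^3$, and $v(s^at^bz^c)=(a,b,c)$. We have $v(u_0)=(0,m,n)$ for some $n\in\mbZ$, and condition (2) says exactly that $v(u)=(0,m,n)$.

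The forms $ds,dt,dz$ are a basis of $\Omega^1_{Y/k}$ at the generic point of $\Gamma$. Set
\[
\omega=\frac{ds}{s}\wedge\frac{dt}{t}\wedge\frac{dz}{z},\qquad K_Y=\ddiv\omega,
\]
so that $\Gamma\not\subseteq\Supp(K_Y+\Delta)$. For $q=p^e$, define $\Phi\colon K\to K$ by $C^e(g\omega)=\Phi(g)\omega$. We claim that
\begin{equation} \label{eq:value}
v(g)\in q\mbZ^3\quad\Longrightarrow\quad\Phi(g)\neq0\ \text{ and }\ v(\Phi(g))=v(g)/q.
\end{equation}
The $q^3$ monomials $s^at^bz^c$ with $0\leq a,b,c<q$ have distinct values modulo $q$, so they form a basis of $K$ over $K^q$. Write
\[
g=\sum_{0\leq a,b,c<q}g_{abc}^{\,q}\,s^at^bz^c.
\]
The form $s^at^bz^c\omega$ is exact if one of $a,b,c$ is prime to $p$. Otherwise, $C$ acts on it by dividing the exponents by $p$. Hence $\Phi(g)=g_{000}$. The non-zero terms of the sum have distinct values, so $v(g)$ is the value of one of them. If $v(g)\in q\mbZ^3$, this term must be $g_{000}^{\,q}$, which proves (\ref{eq:value}).

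\medskip
\textbf{Step 2: an auxiliary section.}
We show that for $q\gg0$ there is $h\in K^\times$ with
\begin{equation} \label{eq:h}
\ddiv h\geq(q-1)(K_Y+\Delta)\qquad\text{and}\qquad v(h)=(0,0,n).
\end{equation}
Choose $r>0$ such that $-r(K_Y+\Delta)$ is Cartier and globally generated. Then there is $\alpha\in K^\times$ with $\ddiv\alpha\geq r(K_Y+\Delta)$, with equality near the image of $x$. In particular, $\alpha$ is a unit of $\mcO_{Y,\Gamma}$. The double residue of $\omega$ is $\pm dz/z$, so (\ref{eq:different}) gives
\[
v(\alpha)=(0,0,r(d-1)),\qquad d=\coeff_x\Delta_{\tilde\Gamma}.
\]
By (A2), $d<1$.

Write $\alpha=\beta/\beta'$, where $\beta,\beta'\in\mcO(Y)$ do not vanish identically on $\Gamma$. Then $\ddiv\beta\geq0$ and $\ddiv\beta\geq r(K_Y+\Delta)$, so $\ddiv\beta\geq j(K_Y+\Delta)$ for all $0\leq j\leq r$. Hence the function $h_q=\alpha^{\lfloor(q-1)/r\rfloor}\beta$ satisfies the inequality in (\ref{eq:h}). Moreover $v(h_q)=(0,0,n_q)$, and $n_q\to-\infty$ as $q\to\infty$ because $d<1$.

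The curve $\tilde\Gamma$ is the normalisation of the affine curve $f(\Gamma)$. So the image of $\mcO(Y)$ in $\mcO(\tilde\Gamma)$ contains a non-zero ideal, the conductor, and therefore contains elements of every sufficiently large order at $x$. For $q\gg0$ we can thus find $\gamma\in\mcO(Y)$ with $v(\gamma)=(0,0,n-n_q)$, and we take $h=h_q\gamma$.

\medskip
\textbf{Step 3: raising the order along $T$.}
Fix $q$ and $h$ as in Step 2. Suppose that $u\in K^\times$ satisfies
\begin{equation} \label{eq:induction}
v(u)=(0,m,n)\qquad\text{and}\qquad\ddiv u\geq jT.
\end{equation}
This holds for $u_0$ with some integer $j$, possibly negative. If $j\geq m$, we are done. Otherwise, put
\[
g=u^{q-1}t^mh,\qquad u'=\Phi(g).
\]
Then $v(g)=q\cdot(0,m,n)$, and so $v(u')=(0,m,n)$ by (\ref{eq:value}). Since $\ddiv t\geq T$, $\Delta\geq T$ and $m\geq j+1$, we have
\begin{align*}
\ddiv(g\omega)&\geq(q-1)jT+mT+(q-1)(K_Y+T)+K_Y\\
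&\geq q\big(K_Y+(j+1)T\big).
\end{align*}
By (\ref{eq:cartier}), $\ddiv(u'\omega)\geq K_Y+(j+1)T$, that is, $\ddiv u'\geq(j+1)T$. So $u'$ satisfies (\ref{eq:induction}) with $j+1$ in place of $j$. After finitely many repetitions we reach $j=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flips}]
Flips are unique, so we may work locally over $Z$. We assume that $Z$ is affine and that $\Exc(f)=f^{-1}(P)$ for a closed point $P$, and we shrink $Z$ around $P$ when needed. Since $\rho(Y/Z)=1$, Proposition \ref{prop:bpf} allows us to assume that
\[
aT+bS\sim0\qquad\text{and}\qquad K_Y+\Delta\sim_{\mbQ}cS
\]
for positive integers $a,b$ and a positive rational number $c$. It is therefore enough to find a small projective birational morphism $Y^+\to Z$, with $Y^+$ normal, such that the strict transform $S^+$ of $S$ is $\mbQ$-Cartier and relatively ample. This problem does not involve $\Delta$, so we may slightly decrease the other coefficients and assume that $\lfloor\Delta\rfloor=S+T$.

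\medskip
\textbf{A function on $S$.}
Let $\mu\colon\tilde S\to\bar S$ be the Stein factorisation of $\tilde S\to Z$. It is a birational morphism onto a normal affine surface. The fibre $f^{-1}(P)$ is connected, and it lies in $S$ because $-S$ is ample. By Lemma \ref{lem:homeo}, its preimage in $\tilde S$ is connected, so $\bar S$ has only one point $\bar P$ over $P$. In particular, we can shrink $\bar S$ around $\bar P$ by shrinking $Z$.

The effective divisor $T|_{\tilde S}$ has a non-exceptional component $\Gamma'$ meeting $\mu^{-1}(\bar P)$. Indeed, otherwise its exceptional part would be effective and $\mu$-ample, against the negativity lemma. The image $\Gamma\subseteq Y$ of $\Gamma'$ is a component of $S\cap T$ satisfying
\begin{equation} \label{eq:meets}
\Gamma\cap\Exc(f)\neq\emptyset\qquad\text{and}\qquad\Gamma\not\subseteq\Exc(f).
\end{equation}
Put $\bar\Gamma=\mu(\Gamma')$, and let $x\in\tilde\Gamma$ be a point over $P$.

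By (A2) applied to $\Delta-\epsilon T$, where $0<\epsilon\ll1$, there is a klt pair $(\tilde S,B)$ with $-(K_{\tilde S}+B)$ ample. By Theorem \ref{thm:surfaces}(2), $\tilde S$ is $\mbQ$-factorial. The intersection form on the $\mu$-exceptional curves is negative definite, so $\Gamma'+F$ is $\mu$-numerically trivial for some $\mu$-exceptional $\mbQ$-divisor $F$. By the same theorem, $\Gamma'+F$ is semiample, and so a multiple of it is pulled back from $\bar S$. Thus $\bar\Gamma$ is $\mbQ$-Cartier, and after shrinking we have
\[
\ddiv_{\bar S}\sigma=m\bar\Gamma
\]
for some $m>0$ and some $\sigma\in\mcO(\bar S)=\mcO(\tilde S)$. Replacing $\sigma$ by a power, we may assume by Lemma \ref{lem:homeo} that $\sigma\in\mcO(S)$.

\medskip
\textbf{Its extension.}
Since $T$ is ample, $Y\setminus T$ is affine, so $\sigma|_{S\setminus T}$ extends to some $u_0\in\mcO(Y\setminus T)$. Let $u\in\mcO(Y)$ be given by Lemma \ref{lem:lift}, and let $\bar u$ be its image in $\mcO(\bar S)$. By part (2) of that lemma, $\bar u$ has order $m$ along $\bar\Gamma$, so $\bar u/\sigma$ is regular on the normal surface $\bar S$. Its pull-back to $\tilde\Gamma$ does not vanish at $x$, so it does not vanish at $\bar P$. After shrinking, we get $\ddiv_{\bar S}\bar u=m\bar\Gamma$.

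The divisor $G=\ddiv u-mT$ is effective and does not contain $S$, and
\[
0\leq\mu_*(G|_{\tilde S})=m\bar\Gamma-m\mu_*(T|_{\tilde S})\leq0.
\]
Hence $G|_{\tilde S}$ is $\mu$-exceptional. As $G$ is $\mbQ$-Cartier, the support of $G|_{\tilde S}$ is the whole preimage of $\Supp G$. Therefore
\[
\Supp G\cap S\subseteq f^{-1}(P).
\]

\medskip
\textbf{The pencil.}
We have $aG\sim-amT\sim bmS$, so there is a rational function $w$ with $\ddiv w=aG-bmS$. On the normal variety $Z$, the zeros and poles of $w$ meet only at $P$. Thus $w$ defines a morphism $Z\setminus\{P\}\to\mbP^1$. Let $Y^+$ be the normalisation of the closure of its graph in $Z\times\mbP^1$.

The projective morphism $Y^+\to Z$ is an isomorphism away from $P$, and its fibre over $P$ is finite over $\mbP^1$. So it is small. Consequently $bmS^+$ is the pull-back of $\infty\in\mbP^1$. This divisor is Cartier, and it is ample over $Z$ because $Y^+\to Z\times\mbP^1$ is finite.
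\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
It remains to put the steps together and to prove termination.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Running the MMP.}
If $K_Y+\Delta$ is not nef over $X$, then it is negative on some extremal ray of $\NE(Y/X)$. Every such ray has a contraction by Lemma \ref{lem:rays}(1). If the contraction is small, then its flip exists by Lemma \ref{lem:rays}(2) and Theorem \ref{thm:flips}.

Let $(Y',\Delta')$ be the result of the divisorial contraction or the flip. It is projective and birational over $X$. It is $\mbQ$-factorial and dlt by \cite[Propositions 3.36 and 3.37, Corollary 3.44]{KM98}, whose proofs need only the negativity lemma and the last assertion of Proposition \ref{prop:bpf}. By the argument following (\ref{eq:exceptional}), the exceptional locus of $Y'\to X$ is a union of divisors. These are strict transforms of some of the $E_i$, so they lie in $\lfloor\Delta'\rfloor$. Thus all the hypotheses are preserved and we can continue.

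\medskip
\textbf{Termination.}
Each divisorial contraction removes one of the $E_i$, so we only need to rule out an infinite sequence of flips. Let
\[
\delta(Y,\Delta)=\sum_{\Gamma}\sum_{x\in\tilde\Gamma}\coeff_x\Delta_{\tilde\Gamma},
\]
where $\Gamma$ runs over the double curves. The finite sums of elements of a DCC subset of $[0,1]$ again form a DCC set. So by (A3) it suffices to show that $\delta$ strictly decreases under each flip $(Y,\Delta)\dashrightarrow(Y^+,\Delta^+)$.

Let $f\colon Y\to Z$ be the flipping contraction and put $\Sigma=f(\Exc(f))$. Let $W$ be the normalised graph of the flip, with projections $\phi\colon W\to Y$ and $\phi^+\colon W\to Y^+$. Defining both canonical divisors by the same rational form, set
\[
F=\phi^*(K_Y+\Delta)-(\phi^+)^*(K_{Y^+}+\Delta^+).
\]
This divisor is independent of the form and exceptional over $Z$, and $-F$ is ample over $Z$. By the negativity lemma, $F\geq0$ and $\Supp F$ contains the whole preimage of $\Sigma$. Since $(Y,\Delta)$ is log canonical, it follows that no log canonical centre of $(Y^+,\Delta^+)$ lies over $\Sigma$.

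Hence the double curves of $(Y^+,\Delta^+)$ are exactly the strict transforms of the double curves $\Gamma\not\subseteq\Exc(f)$ of $(Y,\Delta)$. Such a curve and its strict transform have the same normalisation $\tilde\Gamma$, namely that of $f(\Gamma)$, and $\tilde\Gamma$ maps to $W$. By (\ref{eq:different}),
\[
\Delta_{\tilde\Gamma}-\Delta^+_{\tilde\Gamma}=F|_{\tilde\Gamma}\geq0.
\]
This divisor is non-zero when $\Gamma$ meets $\Exc(f)$, and by (\ref{eq:meets}) at least one such $\Gamma$ exists. Therefore $\delta(Y^+,\Delta^+)<\delta(Y,\Delta)$.

The MMP thus stops at a pair whose log canonical divisor is nef over $X$, which is the required minimal model.
\end{proof}

\end{document}
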